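\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\tF}{\tilde{\mathbb F}}
\newcommand{\tB}{\tilde{\mathcal B}}
\newcommand{\tA}{\tilde A}
\newcommand{\tG}{\tilde G}
\newcommand{\tM}{\tilde M}
\newcommand{\tN}{\tilde N}
\newcommand{\tT}{\tilde T}
\newcommand{\ide}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Local constancy of characters]{A short proof of the explicit local constancy of characters of reductive $p$-adic groups}
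\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meyer and Solleveld found explicit neighbourhoods on which the character of an admissible representation of a reductive $p$-adic group is constant. We give a short proof of their theorem, with the same radius, for all maximal tori and all coefficient fields of characteristic different from~$p$. For tame tori an averaging argument suffices. It gives the smaller radius that they expected, which is false for wild tori. We also reprove their bound on the growth of spaces of invariants.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix a connected reductive group over a non-Archimedean local field~$\F$ of residual characteristic~$p$, and write $G$ for its group of rational points. An admissible representation $(\pi,V)$ of~$G$, over a field of characteristic different from~$p$, has a distribution character $\theta_\pi(f)=\tr\pi(f)$. For complex coefficients, Harish-Chandra~\cite{HC} proved that near a regular semisimple element~$\gamma$ this distribution is a constant multiple of the Haar measure. The constant is written $\tr_\pi(\gamma)$. The following quantitative version holds with no restriction on $\F$, $G$ or~$\gamma$.

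\begin{theorem}[Meyer--Solleveld {\cite[Theorems 7.2 and 7.5]{MS}}]\label{thm:MS}
Let $\gamma$ be a regular element of a maximal torus~$T$, let $\pi$ have level~$e$, and put
\[
r=\max\{\hgt(\Phi)\sd(\gamma),\ e+d(\gamma)\}.
\]
Then $\tr_\pi$ is defined and constant on $T_{r+}\gamma$, and on $U_x^{(r+d_T(x))}\gamma$ for every point $x$ of the building.
\end{theorem}

Here $\sd(\gamma)$ measures how close $\gamma$ is to being singular, while $d_T(x)$ and $d(\gamma)$ are distances to the apartment of~$T$. All notation is recalled below.

Explicit neighbourhoods had been found before for complex representations and tame~$\gamma$, under further hypotheses, by Korman~\cite{Ko} and by Adler and Korman~\cite{AK}. Korman's radius is $\max\{\sd(\gamma),\rho\}+\sd(\gamma)$, where $\rho$ is the depth of~$\pi$. More recently, Aizenbud, Gourevitch, Kazhdan and Sayag~\cite[Theorem~D]{AGKS} have made Harish-Chandra's proof effective, with an unspecified constant depending on~$\pi$.

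In this article we derive Theorem~\ref{thm:MS} from one elementary estimate: the equation $b\gamma b^{-1}=a\gamma$ in a unipotent radical can be solved with a loss of depth at most $\sd(\gamma)$. This estimate locates the fixed points of~$\gamma$ in the building. It also shows that a change of variables used in~\cite{MS} defines an isometry between the fixed point sets of $\gamma$ and of a nearby element. The Lefschetz formulas for the two elements then agree term by term. No iterated commutators, integrals over unipotent groups or Jacobians are needed. The isometry also shows that the change of variables respects the truncation of the building, a point that we could not find addressed in~\cite{MS}. Like Meyer and Solleveld, we take the Lefschetz formula from the resolutions of \cite{SS,MSres}, and we treat non-compact elements by Casselman's method~\cite{Ca}. No result proved in~\cite{MS} is used.

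For tame tori and for maximally split tori there is a still shorter proof, which needs neither resolutions nor Jacquet modules (Section~\ref{sec:sharp}). It gives the radius $\max\{\sd(\gamma),e\}$. Its underlying idea goes back to Howe~\cite{Ho} and also drives \cite{Ko,AK}: conjugation invariance singles out the toral characters of a filtration quotient, and these cannot occur beyond the depth of~$\pi$. We apply it to one step of the filtration at a time, which avoids the extra summand $\sd(\gamma)$.

This smaller radius is expected in~\cite{MS} for all tori. Theorem~7.2(c) there asserts it, together with $d(\gamma)=0$, whenever $T$ contains a maximal split torus. Both assertions can fail for wild tori (Example~\ref{exa:wild}). We prove that part with $d(\gamma)=0$ as a hypothesis. Finally, Section~\ref{sec:bound} contains a direct proof of the growth estimate of~\cite{MS}.

\section{Some Bruhat--Tits theory}\label{sec:BT}

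Let $\tF/\F$ be a finite Galois extension that splits~$T$, with Galois group~$\Gamma$ and valuation~$v$, where $v(\F^\times)=\Z$. For an algebraic subgroup with $\F$-points~$H$, we write $\tilde H$ for its $\tF$-points. Let $\Phi$ be the root system of $(\tG,\tT)$ and $\hgt(\Phi)$ the largest height of a root, or $0$ if there are no roots. Let $\B\subseteq\tB$ be the reduced buildings of $G$ and~$\tG$, and let $\tA$ be the apartment of~$\tT$. The stabiliser of a point $z$ in a group~$H$ is~$H_z$.

We parametrise the root groups so that $x_\alpha(c)$ fixes $y\in\tA$ if and only if $v(c)+\alpha(y)\ge0$, and we call this number the \emph{depth} of $x_\alpha(c)$ at~$y$. Let $\tG_{z,n}$ and $\tG_{z,n+}$ be the Moy--Prasad subgroups of the split group~$\tG$. For any subgroup $H\subseteq\tG$ put $H_{z,n}=H\cap\tG_{z,n}$, and likewise for~$n+$. The groups $T_{y,n}$ do not depend on $y\in\tA$ and are written~$T_n$. We use the following standard facts \cite{BT,KP,MP}, over $\F$ and over~$\tF$.

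\begin{enumerate}[label=(B\arabic*),leftmargin=*]
\item\label{B1} For $y\in\tA$ and $n>0$, the group $\tG_{y,n}$ is the product, in any order, of $\tT_n$ and the groups of root elements of depth at least~$n$. The filtration has discrete jumps, is normalised by~$\tG_y$, and satisfies $[\tG_{y,m},\tG_{y,n}]\subseteq\tG_{y,m+n}$. The pro-$p$ group $\tG_{y,0+}$ fixes a neighbourhood of~$y$ and meets the normaliser of $\tT$ in~$\tT_{0+}$.
\item\label{B2} Let $P=MN$ be a parabolic subgroup with opposite $M\bar N$. Let $\B(M)$ be the union of the apartments of the maximal split tori of~$M$. It is closed, convex and $M$-stable, lies in $\tB(M)$, and meets each $N$-orbit in~$\B$ exactly once. For $\Gamma$-fixed $y\in\tB(M)$ and $n>0$ we have the Iwahori factorisation $G_{y,n}=N_{y,n}M_{y,n}\bar N_{y,n}$.
\item\label{B3} Any apartment can be mapped to any other by an element of $G$ that fixes their intersection pointwise. The pointwise stabiliser of a non-empty subset $\Omega$ of an apartment is $U_\Omega^+U_\Omega^-\mathcal N_\Omega$, for any positive system. Here $U_\Omega^\pm$ is the product of the positive or negative root groups intersected with this stabiliser, and $\mathcal N_\Omega$ is the part of the stabiliser that normalises the torus.
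\item\label{B4} Let $A_S$ be the apartment of a maximal split torus~$S$, let $y\in A_S$ and $z\in\B$. Then $z\in N_yA_S$ for the unipotent radical $N$ of some minimal parabolic subgroup containing~$S$. (Apply \ref{B3} to a chamber of $A_S$ whose closure contains~$y$.)
\end{enumerate}

For $z\in\tB$ let $y=\pr_T(z)$ be the nearest point of~$\tA$. Write $z=k(y-\mu)$ with $k\in\tG_{y,0}$, and put $d_T(z)=\max_{\alpha\in\Phi}|\alpha(\mu)|$. By~\ref{B1},
\begin{equation}\label{eq:compare}
\tG_{y,(n+d_T(z))+}\subseteq\tG_{z,n+},\qquad
\tG_{z,(n+d_T(z))+}\subseteq\tG_{y,n+}\qquad(n\ge0).
\end{equation}
If $z\in\B$, then $\pr_T(z)$ lies in the non-empty affine space $\tA^\Gamma$.

For $z\in\B$ put $U_z^{(n)}=G_{z,n+}$. There are several normalisations of these groups when $G$ is wildly ramified; this is the one in which the results of~\cite{MS} are stated. For an integer $e\ge0$, the group $U_z^{(e)}$ depends only on the facet~$\sigma$ of~$z$, and it contains the groups of the vertices of~$\sigma$. We say that $V$ has \emph{level}~$e$ if $V=\sum_{z\in\B}V^{U_z^{(e)}}$. We write $\ide K$ for averaging over a pro-$p$ subgroup~$K$.

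The one deeper result that we quote is the following.

\begin{theorem}[{\cite[Theorem 2.4]{MSres}}]\label{thm:res}
Let $\Sigma\subseteq\B$ be a convex subcomplex. The cellular chain complex of $\Sigma$ with coefficients $\sigma\mapsto V^{U_\sigma^{(e)}}$ is a resolution of $V_\Sigma=\sum_{z\in\Sigma}V^{U_z^{(e)}}$.
\end{theorem}

\section{Conjugation near a regular element}\label{sec:conj}

From now on $\gamma\in T$ is regular, that is, $\alpha(\gamma)\ne1$ for all $\alpha\in\Phi$. Its \emph{singular depth} is
\[
s=\sd(\gamma)=\max_{\alpha\in\Phi}v(\alpha(\gamma)-1)\ge0,
\]
with $s=0$ if $\Phi$ is empty. The valuations $v(\alpha(\gamma)-1)$ do not change when $\gamma$ is multiplied by an element of~$\tT_{s+}$. In this section $P=MN$ is any parabolic subgroup over~$\F$ with $T\subseteq M$.

\begin{lemma}\label{lem:divide}
For each $a\in\tN$ there is a unique $b\in\tN$ with $b\gamma b^{-1}=a\gamma$. If $a\in N$, then $b\in N$. If $a\in\tN_{y,n}$ with $y\in\tA$ and $n\ge s$, then $b\in\tN_{y,n-s}$.
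\end{lemma}

\begin{proof}
List the roots $\alpha_1,\alpha_2,\dotsc$ of $\tN$ by increasing height. Let $\tN^i$ be the product of the root groups of index at least~$i$, so that $[\tN,\tN^i]\subseteq\tN^{i+1}$. Suppose that $a\in x_{\alpha_i}(c)\tN^{i+1}$, and put $u=x_{\alpha_i}\bigl(c/(\alpha_i(\gamma)-1)\bigr)$. Then
\[
u\,a\gamma\,u^{-1}=(uau^{-1})\,x_{\alpha_i}(-c)\,\gamma\in\tN^{i+1}\gamma .
\]
If $a\in\tN_{y,n}$, then $u$ lies in $\tN_{y,n-s}$ and normalises $\tN_{y,n}$, so the right hand side is again in $\tN_{y,n}\gamma$. Finitely many such steps conjugate $a\gamma$ to~$\gamma$. The solution is unique because $\gamma$ fixes no non-trivial element of any $\tN^i/\tN^{i+1}$. Uniqueness implies rationality.
\end{proof}

Fix $y\in\tA^\Gamma$ and abbreviate
\[
K_n=G_{y,n},\qquad J_n=K_{n+}N_{y,n}\bar N_{y,n}\qquad(n>0).
\]
Since $K_n/K_{n+}$ is abelian, $J_n$ is a group, and $K_n=J_nM_{y,n}$ by~\ref{B2}.

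\begin{lemma}\label{lem:conj}
Let $n>r\ge s$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $g\in K_{r+}\gamma$ and $a\in J_n$, the cosets $K_{n+}g$ and $K_{n+}ag$ are conjugate under~$K_{n-s}$.
\item Every element of $K_nM_{y,r+}\gamma$ is conjugate under $K_{n-s}$ to an element of $M_{y,r+}\gamma$. In particular, $K_{r+}\gamma$ consists of $K_{0+}$-conjugates of elements of $M_{y,r+}\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $a$ lies in $N_{y,n}$ or in $\bar N_{y,n}$. Lemma~\ref{lem:divide} gives $b\in K_{n-s}$ with $b\gamma b^{-1}=a\gamma$. Write $g=k\gamma$. As $k\in K_{r+}$ commutes with $K_{n-s}$ modulo $K_{n+}$, we get $bgb^{-1}=(bkb^{-1})a\gamma\in K_{n+}ag$.

(b) We have $K_nM_{y,r+}=J_nM_{y,r+}$, so (a) conjugates the given element into $K_{n+}M_{y,r+}\gamma$. Repeat this at the successive jumps of the filtration. The conjugating elements tend to~$1$, and their product converges.
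\end{proof}

We may apply this lemma over $\tF$ to a Borel subgroup. For every $y\in\tA$ and $r\ge s$ we obtain:
\begin{equation}\label{eq:split}
\text{each element of $\tG_{y,r+}\gamma$ is $\tG_{y,0+}$-conjugate to one of $\tT_{r+}\gamma$.}
\end{equation}

\begin{remark}\label{rem:divide}
For a given $y\in\tA$, Lemma~\ref{lem:divide} remains true with any $h\in M_{y,s+}\gamma$ in place of~$\gamma$. Indeed, by \eqref{eq:split} for the group~$\tM$, such an $h$ is conjugate to an element of $\tT_{s+}\gamma$ under $\tM_{y,0+}$, which normalises $\tN$ and each~$\tN_{y,n}$.
\end{remark}

\section{Fixed points in the building}\label{sec:fixed}

In this section $\gamma$ is \emph{compact}: $v(\alpha(\gamma))=0$ for all $\alpha\in\Phi$. Thus $\gamma$ fixes $\tA$ pointwise.

\subsection{The distance to the apartment}

\begin{lemma}\label{lem:near}
Let $z\in\tB^\gamma$ and $y=\pr_T(z)$. Write $z=k(y-\mu)$ with $k\in\tG_{y,0}$, and choose a basis $\Delta$ of $\Phi$ for which $\mu$ is dominant. Then $\alpha(\mu)\le s$ for all $\alpha\in\Delta$. In particular, $d_T(z)\le\hgt(\Phi)s$.
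\end{lemma}

\begin{proof}
Suppose that $\alpha(\mu)>s$ for some $\alpha\in\Delta$, and let $\varpi$ be the corresponding fundamental coweight. Let $Q\supseteq\tT$ be the maximal parabolic subgroup of $\tG$ whose roots are the $\beta$ with $\beta(\varpi)\le0$. It is the stabiliser of the point at infinity of the ray $R=\{y-c\varpi:c\ge0\}$.

Put $\Omega=\{y,y-\mu\}$. If $\beta(\varpi)>0$, then an element $x_\beta(c)$ that fixes $\Omega$ has depth at least $\beta(\mu)>s$ at~$y$. Moreover $\mathcal N_\Omega\subseteq Q$, since its image in the Weyl group fixes~$\mu$. As $k^{-1}\gamma k$ fixes~$\Omega$, it lies in $\tG_{y,s+}Q$ by~\ref{B3}. Hence $kQk^{-1}$ meets $\tG_{y,s+}\gamma$.

By \eqref{eq:split} there is $k'\in\tG_{y,0+}$ such that $k'kQ(k'k)^{-1}$ contains a regular element of~$\tT$. This parabolic subgroup then contains~$\tT$, so the ray $k'kR$ lies in~$\tA$. Since $k'$ fixes a neighbourhood of~$y$, we get $k(y-c\varpi)\in\tA$ for small $c>0$. But the inner product of $\mu$ and $\varpi$ is positive, so these points are closer to $z$ than $y$ is. This is a contradiction.
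\end{proof}

For the rest of the section, $M$ is the centraliser of the maximal split subtorus of~$T$, and $P=MN$ is a parabolic subgroup with Levi factor~$M$.

\begin{definition}\label{def:d}
We denote by $d(\gamma)$ any non-negative number such that, for some choice of~$P$,
\[
\B^\gamma\subseteq N\cdot\{z\in\B:d_T(z)\le d(\gamma)\}.
\]
We fix such a~$P$.
\end{definition}

Such numbers exist by Lemma~\ref{lem:near}. In \cite[Definition 7.1]{MS}, $d(\gamma)$ is the least number with this property when $N$ is replaced by $G\cap\tilde U$, for the unipotent radical $\tilde U$ of a Borel subgroup containing~$\tT$. That number is allowed here. Indeed, let $\lambda$ be the sum of the $\Gamma$-conjugates of a strictly dominant cocharacter. Then $G\cap\tilde U\subseteq\bigcap_{\tau\in\Gamma}\tau(\tilde U)$ lies in the unipotent radical of the parabolic $\F$-subgroup attached to~$\lambda$, and we may choose $P$ inside this subgroup.

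\subsection{An isometry between fixed point sets}

Let $r\ge\max\{\hgt(\Phi)s,\,e+d(\gamma)\}$, so that $r\ge s$. The roots of $M$ are constant on~$\tA^\Gamma$. Hence $M_{r+}=M_{y,r+}$ does not depend on $y\in\tA^\Gamma$. The set $X=\B(M)^\gamma$ is non-empty by the Bruhat--Tits fixed point theorem. We compare $\gamma$ with
\[
h=m\gamma,\qquad m\in M_{r+}.
\]

\begin{lemma}\label{lem:levi}
We have $M_{r+}\subseteq U_z^{(e)}$ for all $z\in X$, and $\B(M)^h=X$.
\end{lemma}

\begin{proof}
Write $z=u\xi$ with $u\in N$ and $d_T(\xi)\le d(\gamma)$. Then $M_{r+}\subseteq U_\xi^{(e)}$ by~\eqref{eq:compare}, so $uM_{r+}u^{-1}\subseteq U_z^{(e)}$. Taking $M$-components in the Iwahori factorisation gives the first claim. It follows that $m$ fixes a neighbourhood of~$X$. Hence $X$ is open and closed in the convex set $\B(M)^h$.
\end{proof}

The map $\phi_h(u)=u^{-1}huh^{-1}$ is a bijection of $N$ by Remark~\ref{rem:divide}. Since each $N$-orbit meets $\B(M)$ exactly once, Lemma~\ref{lem:levi} gives
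\[
\B^h=\{uz: z\in X,\ u\in N,\ \phi_h(u)\in N_z\}.
\]
The same holds for~$\gamma$. Following~\cite{MS}, define $u\mapsto u_*$ by $\phi_h(u_*)=\phi_\gamma(u)$. Then
\begin{equation}\label{eq:star}
u_*^{-1}hu_*\in(u^{-1}\gamma u)\,M_{r+}.
\end{equation}

\begin{proposition}\label{prop:isom}
The rule $uz\mapsto u_*z$ defines an isometry $f$ of $\B^\gamma$ onto~$\B^h$. It satisfies $f(\xi)\in G_x\,\xi$ for all $\xi\in\B^\gamma$ and $x\in X$.
\end{proposition}

\begin{proof}
Fix $z\in X$. We first find $y\in\tA$ with
\begin{equation}\label{eq:sandwich}
M_{y,r+}=M_{r+},\qquad \tN_{y,r+}\subseteq\tN_z\subseteq\tN_{y,s}.
\end{equation}
Put $y_0=\pr_T(z)$. The space $\tB(M)$ is the product of the reduced building of $\tM$ and a Euclidean space, so Lemma~\ref{lem:near} applies to~$\tM$. It gives $z=k(y_0-\mu)$ with $k\in\tM_{y_0,0}$ and $0\le\alpha(\mu)\le s$ for all $\alpha$ in a basis $\Delta_M$ of the roots of~$\tM$. Extend $\Delta_M$ to the basis $\Delta$ for which the roots of $\tN$ are positive. Choose $\lambda$ with $\alpha(\lambda)=0$ on $\Delta_M$ and $\alpha(\lambda+\mu)=s$ on $\Delta\setminus\Delta_M$, and put $y=y_0+\lambda$. Then $z=k(y-(\lambda+\mu))$, and every root $\beta$ of $\tN$ satisfies
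\[
s\le\beta(\lambda+\mu)\le\hgt(\Phi)s\le r.
\]
Since $k$ normalises the groups $\tN_{y,n}$, this proves~\eqref{eq:sandwich}.

Next we show that $f$ is well defined and bijective. We have $uz=u'z$ if and only if $\phi_\gamma(u)\gamma$ and $\phi_\gamma(u')\gamma$ are $N_z$-conjugate, and similarly for~$h$. So we must show, for $a,a'\in N_z$, that $a\gamma$ and $a'\gamma$ are $N_z$-conjugate if and only if $ah$ and $a'h$ are.

Suppose that $w^{-1}a\gamma w=a'\gamma$ with $w\in N_z$. By \eqref{eq:sandwich}, the elements $hwh^{-1}$ and $\gamma w\gamma^{-1}$ of $\tN_{y,s}$ agree modulo $\tN_{y,(r+s)+}$. Hence
\[
w^{-1}ahw\in\tN_{y,(r+s)+}\,a'h .
\]
By Remark~\ref{rem:divide}, $a'h=bhb^{-1}$ with $b\in\tN_{y,0}$, and all elements of $\tN_{y,(r+s)+}h$ are $\tN_{y,r+}$-conjugate to~$h$. As $b$ normalises both groups, $w^{-1}ahw$ is conjugate to $a'h$ by an element of $\tN_{y,r+}\subseteq\tN_z$. This element is unique in~$\tN$, hence rational, so it lies in~$N_z$. The converse follows by exchanging $\gamma$ and~$h$.

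The closure of any facet lies in $u\B(M)$ for some $u\in N$. On its $\gamma$-fixed part, $f$ acts as the element $u_*u^{-1}$ of~$G$. A segment meets only finitely many facets and $\B^\gamma$ is convex, so $f$ does not increase distances. The same is true of~$f^{-1}$, so $f$ is an isometry.

Finally, $f(x)=x$ for $x\in X$, because $1_*=1$. Thus $f$ maps $[x,\xi]$ onto $[x,f(\xi)]$, and it acts as some $g\in G_x$ on an initial piece. The segments $[x,g\xi]$ and $[x,f(\xi)]$ have the same length and share an initial piece. By~\ref{B3}, applied to apartments containing them, an element of $G_x$ maps $g\xi$ to~$f(\xi)$.
\end{proof}

\section{The local constancy of characters}\label{sec:constancy}

Let $(\pi,V)$ be admissible of level~$e$, over a field of characteristic different from~$p$. We say that $\tr_\pi$ is \emph{defined and constant} on an open set if $\theta_\pi$ is a constant multiple of the Haar measure there. This property is invariant under conjugation. For $y\in\tA^\Gamma$ and $K_n=G_{y,n}$, put
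\[
\chi_n(g)=\tr\bigl(\ide{K_n}\pi(g)\bigr).
\]
This is the value of $\theta_\pi$ on the normalised characteristic function of $K_ng$, and it is invariant under conjugation by~$K_{0+}$. So $\tr_\pi$ is defined and constant on $K_{r+}\gamma$ if and only if $\chi_n(g)$ takes a single value for all $g\in K_{r+}\gamma$ and all large~$n$.

Now let $\gamma$ be any regular element of~$T$. The function $\alpha\mapsto v(\alpha(\gamma))$ is given by a $\Gamma$-invariant rational cocharacter. It therefore defines a parabolic $\F$-subgroup $M_\gamma N_\gamma$, where the roots of $M_\gamma$ are those with $v(\alpha(\gamma))=0$ and the roots of $N_\gamma$ those with $v(\alpha(\gamma))>0$. In $M_\gamma$ the element $\gamma$ is compact and has the same singular depth. As in~\cite{MS}, we put
\[
r(\gamma)=\max\{\hgt(\Phi)\sd(\gamma),\ e+d(\gamma)\},
\]
with $\Phi$ and $d(\gamma)$ computed in~$M_\gamma$.

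\begin{theorem}\label{thm:main}
Let $r\ge r(\gamma)$. For every $y\in\tA^\Gamma$, the function $\tr_\pi$ is defined and constant on $G_{y,r+}\gamma$. Moreover:
\begin{enumerate}[label=\textup{(\alph*)}]
\item It is constant on $T_{r+}\gamma$ and on the conjugacy classes that meet this set.
\item It is constant on $U_x^{(r+d_T(x))}\gamma$ for every $x\in\B$.
\item All of this holds for $r=\max\{\sd(\gamma),e\}$ if $T$ contains a maximal split torus~$S$ with $A_S\subseteq\tA$, or if $\tF/\F$ is tamely ramified.
\end{enumerate}
\end{theorem}

Part (a) is immediate from the first assertion, and (b) follows by \eqref{eq:compare} with $y=\pr_T(x)$. We prove the first assertion in the next two subsections and (c) in the third.

\subsection{Compact elements}

Let $\gamma$ be compact, use the notation of Section~\ref{sec:fixed}, and fix $x\in X$. Let $\Sigma$ be a finite convex $G_x$-stable subcomplex of~$\B$. There are arbitrarily large ones, for instance the subcomplexes fixed by $U_x^{(j)}$ for large~$j$. By Theorem~\ref{thm:res} and the Hopf trace formula, the character of $G_x$ on $V_\Sigma$ is
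\[
\tau_\Sigma(g)=\sum_{\sigma\subseteq\Sigma,\ g\sigma=\sigma}
(-1)^{\dim\sigma}\epsilon_\sigma(g)\tr\bigl(\pi(g),V^{U_\sigma^{(e)}}\bigr),
\]
where $\epsilon_\sigma(g)=\pm1$ records the effect of $g$ on the orientation of~$\sigma$.

Let $h\in M_{r+}\gamma$. A facet is stable under an element if and only if it contains a fixed point. By Proposition~\ref{prop:isom}, the rule $u\sigma\mapsto u_*\sigma$ is therefore a bijection from the $\gamma$-stable to the $h$-stable facets of~$\Sigma$. Here $\sigma$ is a facet of $\B(M)$ that meets~$X$. The corresponding terms of $\tau_\Sigma(\gamma)$ and $\tau_\Sigma(h)$ are given by the actions of $u^{-1}\gamma u$ and $u_*^{-1}hu_*$ on $\sigma$ and on~$V^{U_\sigma^{(e)}}$. These actions coincide by \eqref{eq:star} and Lemma~\ref{lem:levi}. Hence
\[
\tau_\Sigma(h)=\tau_\Sigma(\gamma)\qquad\text{for all }h\in M_{r+}\gamma .
\]

Let $n>r$ be so large that $K_{n-s}\subseteq G_x$. By Lemma~\ref{lem:conj}(b), the class function $\tau_\Sigma$ is then constant on $K_nM_{r+}\gamma$. The space $V^{K_n}$ has finite dimension, so it lies in $V_\Sigma$ once $\Sigma$ is large. For such~$\Sigma$ and $h\in M_{r+}\gamma$, the number $\chi_n(h)$ is the average of $\tau_\Sigma$ over $K_nh$, which is $\tau_\Sigma(\gamma)$. Any two values of $n$ admit a common~$\Sigma$, so $\chi_n(h)$ depends neither on $h$ nor on~$n$. By Lemma~\ref{lem:conj}(b) again, $\chi_n$ takes this same value on all of $K_{r+}\gamma$. This proves the first assertion for compact~$\gamma$.

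\subsection{Non-compact elements}

We recall Casselman's argument~\cite{Ca}; see also \cite[II.3]{Vi}. Put $L=M_\gamma$, and let $W$ be the unnormalised Jacquet module of $V$ with respect to~$N_\gamma$. Since $\B=N_\gamma\B(L)$, the space $W$ is spanned by the images of $V^{U_z^{(e)}}$ for $z\in\B(L)$. So $W$ is a representation of $L$ of level~$e$.

Let $h\in L_{y,r+}\gamma$ and $n>r$, and write $K=K_n=K^+K^0K^-$ for the Iwahori factorisation. We have $h^j\in\gamma^jL_{y,r+}$ for all~$j$. Hence conjugation by $h$ preserves~$K^0$, contracts $N_\gamma$ and maps $K^+$ into itself, while conjugation by $h^{-1}$ contracts $\bar N_\gamma$ and maps $K^-$ into itself. The operator $E=\ide K\pi(h)$ on $V^K$ therefore satisfies
\[
E^j\eta=\ide{K^+}\pi(h^j)\eta=\pi(h^j)\ide{h^{-j}K^+h^j}\eta\qquad(j\ge1).
\]
Thus the projection $V^K\to W^{K^0}$ intertwines $E$ with~$h$, and $E$ is nilpotent on its kernel.

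This projection is onto. Indeed, lift $w\in W^{K^0}$ to $\eta\in V^{K^0}$. For large~$j$, the vector $\pi(h^j)\eta$ is fixed by $K^0K^-$, so $\ide K\pi(h^j)\eta$ projects to~$h^jw$. The image is finite-dimensional and $h$-stable, so it also contains~$w$.

It follows that $W$ is admissible and that $\chi_n(h)=\tr(h,W^{K^0})$. By the compact case for $L$ and~$W$, this number is independent of $h$ and~$n$. Lemma~\ref{lem:conj}(b), applied to $M_\gamma N_\gamma$, extends this to all of $K_{r+}\gamma$. The first assertion of Theorem~\ref{thm:main} is proved.

\subsection{Maximally split tori and tame tori}\label{sec:sharp}

This subsection is independent of Section~\ref{sec:fixed} and of the previous two subsections, and $\gamma$ need not be compact. Put $r=\max\{s,e\}$. For each $n>r$ we will find a group $J$ between $K_{n+}$ and $K_n$ such that
\begin{enumerate}[label=(\roman*)]
\item $K_{n+}ag$ is $K_{0+}$-conjugate to $K_{n+}g$ for all $a\in J$ and $g\in K_{r+}\gamma$;
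\item $K_n=J\,(K_n\cap U_z^{(e)})$ for all $z\in\B$.
\end{enumerate}
By~(ii), the operators $\ide J$ and $\ide{K_n}$ agree on each $V^{U_z^{(e)}}$, hence on~$V$. Averaging (i) over $a\in J$ now gives
\[
\tr\bigl(\ide{K_{n+}}\pi(g)\bigr)=\tr\bigl(\ide{J}\pi(g)\bigr)=\tr\bigl(\ide{K_n}\pi(g)\bigr).
\]
Descending through the jumps of the filtration, we get $\chi_n(g)=\tr\bigl(\ide{K_{r+}}\pi(\gamma)\bigr)$ for all $n>r$ and $g\in K_{r+}\gamma$. This proves~(c), once $J$ has been found.

\smallskip
\emph{Suppose that $S\subseteq T$ and $A_S\subseteq\tA$.} Then $A_S=\tA^\Gamma$, as the dimensions agree. Let $M$ be the centraliser of $S$ and take $J=J_n$. This group does not depend on the choice of $P=MN$: it consists of the elements of $K_n$ whose components in $\tT$ and in the root groups of $\tM$ are trivial modulo $\tG_{y,n+}$. Property (i) is Lemma~\ref{lem:conj}(a). For~(ii), use \ref{B4} to choose $P$ and write $z=uz'$ with $u\in N_y$ and $z'\in A_S$. For $m\in M_{y,n}=M_{z',n}$ we have
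\[
umu^{-1}\in K_n\cap G_{z,n},\qquad umu^{-1}m^{-1}\in N_{y,n}\subseteq J .
\]
Since $K_n=JM_{y,n}$ and $n>e$, this proves~(ii).

\smallskip
\emph{Suppose that $\tF/\F$ is tame.} Let $\tilde J\subseteq\tG_{y,n}$ be the group just used, formed over~$\tF$, and take $J=G\cap\tilde J$. Both properties descend by a standard argument (compare \cite[Proposition 2.2]{Yu}). The quotients $\tG_{y,j}/\tG_{y,j+}$ for $j>0$ are vector spaces over the residue field of~$\tF$, with semilinear $\Gamma$-action. Let $H\subseteq\tG_{y,0+}$ be a closed $\Gamma$-stable subgroup whose graded pieces are linear subspaces. These pieces have trivial~$H^1$, because $\tF$ contains an integer of trace~$1$. Successive approximation shows that $H^1(\Gamma,H)$ is trivial.

For (ii), the first case gives $\tG_{y,n}=\tilde J\,(\tG_{y,n}\cap\tG_{z,n})$. The group $H=\tilde J\cap\tG_{z,n}$ has linear graded pieces, as one sees from \ref{B1} in an apartment containing $y$ and~$z$. So for $k\in K_n$, the $\Gamma$-stable $H$-coset $\tilde Jk\cap\tG_{z,n}$ has a rational point.

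For (i), suppose that $k\gamma'k^{-1}\in G$ with $k\in\tG_{y,0+}$ and $\gamma'\in\tT$ regular. For $\tau\in\Gamma$, the element $k^{-1}\tau(k)$ conjugates $\tau(\gamma')$ to~$\gamma'$. It therefore normalises $\tT$ and lies in~$\tT_{0+}$. As $H^1(\Gamma,\tT_{0+})$ is trivial, we may choose $k$ in~$K_{0+}$. By \eqref{eq:split} we may thus assume that $g\in T_{r+}\gamma$, since $K_{0+}$ normalises~$J$. Over~$\tF$, Lemma~\ref{lem:conj}(a) conjugates $ag$ into $\tG_{y,n+}g$, and \eqref{eq:split} for $g$ conjugates it further into $\tT_{n+}g$. By what we just showed, this can be done by an element of~$K_{0+}$. This proves~(i) and completes the proof of Theorem~\ref{thm:main}.\qed

\begin{remark}
If $\gamma$ is compact, $S\subseteq T$ and $d(\gamma)=0$, then $A_S\subseteq\tA$. Indeed, $\B$ then meets~$\tA$. A common point lies in $\B(M)=A_S$ by~\ref{B2}, and its $S$-translates span~$A_S$. So (c) contains \cite[Theorem 7.2(c)]{MS} whenever the equality $d(\gamma)=0$ asserted there is true, for instance for quasi-split~$G$. The next example shows that some such hypothesis is needed.
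\end{remark}

\begin{example}\label{exa:wild}
Let $D$ be the quaternion division algebra over~$\Q_2$, with maximal ideal~$\mathfrak P$. Put $G=D^\times/\Q_2^\times$ and $T=\Q_2(\sqrt2)^\times/\Q_2^\times$. The maximal split torus of $G$ is trivial, so $T$ contains it. The root $\alpha(t)=t/\bar t$ generates the character lattice of~$T$.

Let $\pi$ be the reduced norm followed by the quadratic character attached to $\Q_2(\sqrt{-1})$. The group $U_x^{(1)}$ is the image of $1+\mathfrak P^3$, whose reduced norms lie in $1+4\Z_2$. So $\pi$ has level~$1$. The element $\gamma=\sqrt2$ has $\alpha(\gamma)=-1$ and $\sd(\gamma)=1$. For $t=1+\sqrt2$ we have $\alpha(t)-1=-2\sqrt2\,t$, so $t\in T_{1+}$. But $t$ has norm~$-1$, so $\pi(t\gamma)=-\pi(\gamma)$. Hence the radius $\max\{\sd(\gamma),e\}$ does not work, and $d(\gamma)>0$ by Theorem~\ref{thm:main}.
\end{example}

\section{A bound for the dimension of \texorpdfstring{$V^K$}{spaces of invariants}}\label{sec:bound}

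The growth estimate of~\cite{MS} follows from a Cartan decomposition argument of the kind used by Bernstein~\cite{Be}. Let $o\in A_S$, let $N$ be the unipotent radical of a minimal parabolic subgroup, and let $q$ be the order of the residue field of~$\F$. Put $m_V=\max_{z\in\B}\dim V^{U_z^{(e)}}$.

\begin{theorem}\label{thm:growth}
There is a constant $C$, depending only on $G$ and~$o$, such that
\[
\dim V^{U_o^{(r)}}\le C\,m_V\,(1+r)^{\dim A_S}\,q^{r\dim N}\qquad\text{for all }r\ge e .
\]
\end{theorem}

\begin{proof}
Put $K=U_o^{(r)}$, a normal subgroup of~$G_o$. Every point of $\B$ has the form $ka$ with $k\in G_o$ and $a\in A_S$, and $a-o$ is dominant for some basis $\Delta$ of the relative root system.

Suppose that $\alpha(a-o)>r-e$ for some $\alpha\in\Delta$. Subtract from $a$ a multiple of the corresponding fundamental coweight to obtain $a'$ with $\alpha(a'-o)=r-e$. Let $P_\alpha=M_\alpha N_\alpha$ be the corresponding standard maximal parabolic subgroup. Comparing depths of root elements gives
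\[
U_{a'}^{(e)}\cap P_\alpha\subseteq U_a^{(e)},\qquad U_{a'}^{(e)}\cap\bar N_\alpha\subseteq K .
\]
By the Iwahori factorisation, $\ide K\eta=\ide K\ide{U_{a'}^{(e)}}\eta$ for $\eta\in V^{U_a^{(e)}}$. Hence $V^K$ is spanned by the spaces $\ide KV^{U_{ka}^{(e)}}$ with $0\le\alpha(a-o)\le r-e$ for all $\alpha\in\Delta$.

Each of these spaces has dimension at most $m_V$ and depends only on the $K$-orbit of the facet of~$ka$. The points $a$ lie in $O\bigl((1+r)^{\dim A_S}\bigr)$ facets. Let $P=MN$ be the minimal parabolic subgroup attached to~$\Delta$. The group $P_{o,0+}$ fixes~$a$, and $G_{o,0+}=\bar N_{o,0+}P_{o,0+}$ has finite index in $G_o$ modulo the centre. So the number of $K$-orbits in $G_oa$ is at most a constant times $[\bar N_{o,0+}:\bar N_{o,r+}]=O(q^{r\dim N})$.
\end{proof}

In \cite[Theorem 8.5]{MS} the factor $q^{r\dim N}$ appears as $Q^r$, where $Q$ comes from an estimate of the same index. We have $Q=q^{\dim N}$ for split~$G$, and the locally constant functions on $P\backslash G$ show that no smaller base is possible for any~$G$. Multiplying by the volume $O(q^{-r\dim G})$ of $U_o^{(r)}$ bounds the normalised dimension.

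\section{Conclusion}

Two different mechanisms make a character constant. For tame or maximally split tori, the level of $\pi$ makes two idempotents equal, and the radius is $\max\{\sd(\gamma),e\}$. For an arbitrary torus, nearby elements have isometric fixed point sets with matching coefficients, and the radius is that of Meyer and Solleveld.

Example~\ref{exa:wild} shows that the summand $d(\gamma)$ cannot be dropped for wild tori. Apart from ensuring $r\ge\sd(\gamma)$, the factor $\hgt(\Phi)$ enters only through~\eqref{eq:sandwich}. We do not know whether it can be removed in general.

\end{document}
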